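\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Onsager's Conjecture in Bounded Domains:\\ Critical Regularity and Lipschitz Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a weak solution of the incompressible Euler equations in a bounded domain $\Omega\subset\bR^n$ with impermeable boundary. We show that its energy is constant if $\del\Omega$ is of class $C^{1,\gamma}$ for some $\gamma>0$ and $u$ lies in the critical class $L^3((0,T);B^{1/3}_{3,c_0}(\Omega))$. The same is true if $\del\Omega$ is only Lipschitz and $u\in L^3((0,T);W^{1/3,3}(\Omega))$, which covers all H\"older exponents $\alpha>\frac13$. Nothing is assumed about the pressure or about the energy flux at the wall. In a Lipschitz domain we also prove that energy is conserved by solutions that have no dissipation in the interior and are continuous near the boundary.
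\end{abstract}

\tableofcontents

\section{Introduction and preliminary results}

The main result of this article is the following theorem. In it, and throughout, $d(x)$ is the distance from $x\in\bR^n$ to $\del\Omega$, and $\Omega_h=\{x\in\Omega: d(x)<h\}$.

\begin{theorem}\label{main}
Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded Lipschitz domain. Let $u\in L^3(\Omega\times(0,T))$ be a weak solution of the Euler equations with the impermeability condition, in the sense that
\begin{equation}\label{imperm}
\int_\Omega u(x,t)\cdot\nabla g(x)\,dx=0\quad\hbox{for all } g\in C^1(\overline\Omega)\hbox{ and almost every } t,
\end{equation}
and that, for every divergence-free field $\Psi\in C_c^\infty(\Omega\times(0,T))$,
\begin{equation}\label{euler}
\int_0^T\!\!\int_\Omega \big(u\cdot\del_t\Psi+u\otimes u:\nabla\Psi\big)\,dx\,dt=0 .
\end{equation}
Define $\eps(h)\geq0$ by
\begin{equation}\label{defeps}
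\eps(h)^3=\frac1{h^{n+1}}\int_0^T\!\!\iint_{x,y\in\Omega,\ |x-y|<h}|u(x,t)-u(y,t)|^3\,dx\,dy\,dt ,
\end{equation}
and assume that
\begin{equation}\label{crit}
\liminf_{h\to0}\eps(h)=0 .
\end{equation}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\del\Omega$ is of class $C^{1,1}$;
\item[(b)] $\del\Omega$ is of class $C^{1,\gamma}$ with $0<\gamma<1$, and $\int_0^T\!\int_{\Omega_h}|u|^3=o(h^{1-\gamma})$ as $h\to0$ (this bound is automatic if $\eps$ is bounded);
\item[(c)] $\int_0^T\!\int_{\Omega_h}|u|^3=O(h)$ as $h\to0$;
\item[(d)] $\displaystyle\liminf_{N\to\infty}\frac1{\log N}\sum_{j=1}^N\eps(2^{-j})^3=0$ (this implies \eqref{crit}).
\end{itemize}
Then, after modification on a null set of times, $u\in C([0,T];L^2(\Omega))$ and
\begin{equation}\label{conserv}
\|u(\cdot,t_2)\|_{L^2(\Omega)}=\|u(\cdot,t_1)\|_{L^2(\Omega)}\quad\hbox{for all } t_1,t_2\in[0,T].
\end{equation}
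\end{theorem}

Let $B^{1/3}_{3,c_0}(\Omega)$ be the space of restrictions to $\Omega$ of those $f\in L^3(\bR^n)$ for which $\|f(\cdot+y)-f\|_{L^3}=o(|y|^{1/3})$ as $y\to0$, with the norm of $B^{1/3}_{3,\infty}(\Omega)$. It contains $B^{1/3}_{3,s}(\Omega)$ for every $s<\infty$.

\begin{corollary}\label{cor}
A weak solution satisfies \eqref{conserv} in each of the following cases:
\begin{itemize}
\item[(i)] $\del\Omega\in C^{1,\gamma}$ for some $\gamma>0$, and $u\in L^3((0,T);B^{1/3}_{3,c_0}(\Omega))$;
\item[(ii)] $\del\Omega$ is Lipschitz, and $u\in L^3((0,T);W^{1/3,3}(\Omega))$. This includes $L^3((0,T);B^\alpha_{3,\infty}(\Omega))$ and $L^3((0,T);C^{0,\alpha}(\overline\Omega))$ for every $\alpha>\frac13$.
\end{itemize}
\end{corollary}

The role of the exponent $\frac13$ was predicted by Onsager \cite{ON}. Without boundaries, conservation of energy was proved by Eyink \cite{Ey} and by Constantin, E and Titi \cite{CET}. It was refined by Duchon and Robert \cite{DR}, and Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS} reached the class $B^{1/3}_{3,c_0}$. For the slightly weaker condition \eqref{crit} see \cite{FW,BGSTW}. In dimension three, Isett \cite{Is} constructed non-conservative solutions with any H\"older exponent below $\frac13$. By \cite{EPP} such solutions can be supported in a ball, so the exponent cannot be lowered in any three-dimensional domain.

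Our starting point is the theorem of Bardos and Titi \cite{BT}, which gives conservation of energy for $\del\Omega\in C^2$ and $u\in L^3((0,T);C^{0,\alpha}(\overline\Omega))$, $\alpha>\frac13$. (For the H\"older estimate of the pressure that it uses, see \cite{BBT,DLS}.) Later results are of two kinds. Those of the first kind require Onsager regularity only in the interior, and add hypotheses on the pressure and on the flux $(\frac12|u|^2+p)\,u\cdot\vec n$, or on its factors, near the wall. See \cite{BTW,DN,NN,BGSTW,Hu2} and, for Lipschitz domains, De Rosa and Inversi \cite{DI}.

Results of the second kind, like ours, make hypotheses on the velocity alone. The closest is due to Huynh \cite{Hu1}, who treats smooth boundaries and the class $L^3((0,T);B^{1/3}_{3,1})$; this is the only space $B^{1/3}_{3,s}$, $s\geq1$, that has a boundary trace. Robinson, Rodrigo and Skipper \cite{RRS} treat $\mathbb T^2\times\bR_+$ under a critical condition together with continuity near the wall. Bardos, Boutros and Titi \cite[Theorem 1.13]{BBT} treat $C^4$ domains in $\bR^3$, for velocities that are H\"older continuous up to the boundary and have exponent above $\frac13$ in the interior.

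Case (a) of Theorem \ref{main} shows that in the domains of \cite{BT} the condition \eqref{crit} known on the torus is sufficient by itself, although $u$ need not have a trace (see Remark \ref{example}). For Lipschitz domains we know of no earlier result of the second kind near the Onsager exponent. There, our condition (d) falls short of the full class $B^{1/3}_{3,c_0}$ by a logarithm (see Remark \ref{open}).

The method also applies when regularity in the interior is only local. Fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$, $\phi(0)>0$ and $\int\phi=1$. Put $\phi_h=h^{-n}\phi(\cdot/h)$ and $f^h=\phi_h\star f$. We say that $u$ has \emph{no interior dissipation} if for each open $\Omega'\Subset\Omega$ there is a sequence $\ell\to0$ along which
\begin{equation}\label{nodiss}
\big((u\otimes u)^\ell-u^\ell\otimes u^\ell\big):\nabla u^\ell\longrightarrow0\quad\hbox{in }\mathcal D'(\Omega'\times(0,T)).
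\end{equation}
By \eqref{cet} below, this holds if \eqref{crit} holds on each $\Omega'\Subset\Omega$. If there is a pressure $p\in L^{3/2}_{\rm loc}$, it is equivalent to the local energy equality. Let $\eps_b(h)$ be defined by \eqref{defeps} with $x,y$ restricted to $\Omega_h$.

\begin{theorem}\label{local}
Let $\Omega$ be a bounded Lipschitz domain, and let $u\in L^3(\Omega\times(0,T))$ satisfy \eqref{imperm}, \eqref{euler} and have no interior dissipation. Assume that
\begin{equation}\label{wall}
\int_0^T\!\!\int_{\Omega_h}|u|^3=O(h)\quad\hbox{and}\quad \eps_b(h)\to0\qquad\hbox{as } h\to0 .
\end{equation}
Then $\|u(\cdot,t)\|_{L^2(\Omega)}$ is almost everywhere equal to a constant.
\end{theorem}

By dominated convergence, \eqref{wall} holds if $u\in L^3((0,T);C(\overline{\Omega_r}))$ for some $r>0$. So Theorem \ref{local} extends the result of \cite{BBT} quoted above from $C^4$ to Lipschitz domains, and from H\"older continuity to continuity at the wall.

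In the proofs we follow the energy of the Helmholtz projection of a mollified velocity, so the pressure never appears. The gradient removed by the projection is harmonic away from the wall, and this confines its effect to boundary layers. The rest of this section collects the tools.

We write $\|f\|_{s,A}$ for the norm in $L^s(A\times(0,T))$, with surface measure if $A$ is a boundary. For a matrix field $S$ we put $S:\nabla\psi=S_{ij}\del_i\psi_j$ and $(\dv S)_j=\del_iS_{ij}$. The outward unit normal is $\vec n$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on the scales $h,r,\ell$. The letter $K$ denotes a large constant depending only on $\Omega$, which may increase from line to line. This is harmless, because
\begin{equation}\label{mono}
\eps(r)\le (r'/r)^{(n+1)/3}\,\eps(r')\quad\hbox{for } r\le r',
\end{equation}
and likewise for $\eps_b$. We set
\[
\mu(h)=\sup_{r\ge h}r^{-1/3}\|u\|_{3,\Omega_r},\qquad \eta(h)=\sum_{k\ge0}2^{-k/3}\eps_b(2^kh).
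\]
Since $\eps_b(r)\lesssim r^{-1/3}\|u\|_{3,\Omega_r}$, we have $\eps_b(Kh)\lesssim\eta(h)\lesssim\mu(h)$.

For a bounded Lipschitz domain $D$, let $L^2_\sigma(D)$ be the orthogonal complement of $\nabla H^1(D)$ in $L^2(D)$, and let $P_D$ be the orthogonal projection onto it. The divergence-free fields of $C_c^\infty(D)$ are dense in $L^2_\sigma(D)$, and \eqref{imperm} says that $u(t)\in L^2_\sigma(\Omega)$. We use the following theorem of Fabes, Mendez and Mitrea \cite{FMM} (see also \cite{Ge}, which includes $n=2$):
\begin{equation}\label{helm}
\hbox{\emph{for every bounded Lipschitz domain $D$, the operator $P_D$ is bounded on $L^3(D)$.}}
\end{equation}
If $\Phi$ is a $C^1$ diffeomorphism with Jacobian matrix $\Phi'$, the Piola transform of a field $f$ is defined by $(\Phi_\#f)\circ\Phi=\Phi' f/|\det\Phi'|$. It satisfies $\int_{\Phi(D)}\Phi_\#f\cdot\nabla g=\int_D f\cdot\nabla(g\circ\Phi)$, so it maps $L^2_\sigma(D)$ onto $L^2_\sigma(\Phi(D))$. The inward shift in the next lemma is a standard device; see for instance \cite{EG}.

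\begin{lemma}\label{shift}
There are $e\in C_c^\infty(\bR^n;\bR^n)$, $h_0\in(0,1)$ and $L\ge2$ such that, for $0<h\le h_0$, the map $\Phi_h(x)=x+he(x)$ is a diffeomorphism of $\bR^n$, and $D_h=\Phi_h(\Omega)$ satisfies
\[
\{x\in\Omega: d(x)>Lh\}\subset D_h,\qquad \overline{D_h}\subset\{x\in\Omega:d(x)>2h\}.
\]
Moreover $P_{D_h}$ is bounded on $L^3(D_h)$, uniformly in $h$.
\end{lemma}

\begin{proof}
By the cone property, $\overline\Omega$ is covered by finitely many open sets $O_i$, with vectors $e_i$, such that $x+s(e_i+2z)\in\Omega$ whenever $x\in\overline\Omega\cap O_i$, $|z|\le1$ and $s>0$ is small. Let $e=\sum\chi_ie_i$, where $\chi_i\in C_c^\infty(O_i)$ is a partition of unity on $\overline\Omega$. For $x\in\overline\Omega$, the point $\Phi_h(x)+2hz$ is reached from $x$ by the successive steps $h\chi_i(x)(e_i+2z)$, so it lies in $\Omega$ if $h$ is small. This gives the second inclusion. The first holds with $L=2+\|e\|_{L^\infty}$.

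Let $f\in L^3(D_h)$ and $\nabla q=f-P_{D_h}f$. Put $\tilde q=q\circ\Phi_h$ and $\tilde f=(\Phi_h^{-1})_\#f$. Then $\tilde f-A\nabla\tilde q\in L^2_\sigma(\Omega)$, where $A=|\det\Phi_h'|\,(\Phi_h')^{-1}(\Phi_h')^{-T}=I+O(h)$. Hence
\[
\nabla\tilde q=(I-P_\Omega)\tilde f-(I-P_\Omega)(A-I)\nabla\tilde q .
\]
For small $h$ the Neumann series for this equation converges in $L^2$ and, by \eqref{helm}, in $L^3$. So $\|\nabla q\|_{L^3}\lesssim\|f\|_{L^3}$.
\end{proof}

We recall the estimates of \cite{CET}. For a field $U$ defined on $B(x,h)$, let $w=U^h$ and
\[
R=(U\otimes U)^h-w\otimes w,\qquad V(x)^3=h^{-2n}\iint_{B(x,h)^2}|U(y)-U(z)|^3\,dy\,dz .
\]
Since $R(x)=\frac12\iint\phi_h(x-y)\phi_h(x-z)\,(U(y)-U(z))^{\otimes2}\,dy\,dz$, we have
\begin{equation}\label{cet}
h|\nabla w|\lesssim V,\qquad |R|+h|\nabla R|\lesssim V^2 .
\end{equation}
We also put $M(x)^3=h^{-n}\int_{\Omega\cap B(x,Kh)}|u|^3$. If $D$ is $\Omega$ or $D_h$, then $\del D$ has area $O(h^{n-1})$ in each ball of radius $Kh$. So Fubini's theorem gives
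\begin{equation}\label{Mbound}
\|M\|_{3,\Omega_{Kh}}+h^{1/3}\|M\|_{3,\del D}\lesssim h^{1/3}\mu(h).
\end{equation}
Finally, the field $z_h=u^h\circ\Phi_h$ is smooth on $\overline\Omega$, and
\[
|z_h(x)-u(x)|+h|\nabla z_h(x)|\lesssim h^{-n}\int_{\Omega\cap B(x,Kh)}|u(y)-u(x)|\,dy .
\]
Therefore
\begin{equation}\label{zbound}
\|z_h-u\|_{3,\Omega}+h\|\nabla z_h\|_{3,\Omega}\lesssim h^{1/3}\eps(Kh).
\end{equation}
On a boundary layer of width $O(h)$ the same bound holds with $\eps_b$ in place of $\eps$.

\begin{lemma}\label{hardy}
For $0<h\le1$ we have $\displaystyle\ \mu(h)\lesssim\|u\|_{3,\Omega}+\sum_{j\geq 1,\ 2^{-j}\ge h}\eps(2^{-j})$.
\end{lemma}

\begin{proof}
It is enough to bound $h^{-1/3}\|u\|_{3,\Omega_h}$ for $h\le h_0$. For $h\le r\le h_0/2$,
\[
|z_r(x)-z_{2r}(x)|^3\lesssim r^{-2n}\iint_{(\Omega\cap B(x,Kr))^2}|u(y)-u(y')|^3\,dy\,dy' .
\]
As $|\Omega_h\cap B(y,Kr)|\lesssim hr^{n-1}$, this gives $\|z_r-z_{2r}\|_{3,\Omega_h}\lesssim h^{1/3}\eps(2Kr)$. For $h_0/2<r\le h_0$ we have $\|z_r\|_{3,\Omega_h}\lesssim h^{1/3}\|u\|_{3,\Omega}$. Now sum over $r=2^kh$ and use \eqref{zbound} and \eqref{mono}. The terms with $r$ of order one are $\lesssim h^{1/3}\|u\|_{3,\Omega}$.
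\end{proof}

The last lemma controls the pairing of the nonlinear term with a harmonic function.

\begin{lemma}\label{harm}
Let $D$ be $\Omega$ or $D_h$, and let $Q$ be a fixed quadratic form on $\bR^n$. Let $g\in L^3(D\times(0,T))$ and $H\in L^{3/2}((0,T);C^1(\overline D))$. Suppose that, in $\{x\in\Omega:d(x)>Lh\}$, the function $g$ is harmonic in $x$ and $H$ equals $Q(u^h)$ or $Q(u)^h$. Then
\[
\int_0^T\Big|\int_D g\,\nabla H\,dx\Big|\,dt\lesssim\|g\|_{3,D}\Big(\|\nabla H\|_{3/2,D\cap\Omega_{4Lh}}+h^{-1/3}\eta(h)\mu(h)\Big).
\]
\end{lemma}

\begin{proof}
Let $r$ run over the numbers $2^kLh$, $k\ge0$. Take a Lipschitz partition of unity $1=\chi_*+\sum_r\chi_r$ on $\Omega$ such that $\chi_*=0$ outside $\Omega_{4Lh}$, $\chi_r$ is supported in $A_r=\{x\in\Omega:2r\le d\le8r\}$, and $|\nabla\chi_r|\lesssim1/r$. The piece $\chi_*$ gives the first term. For the others put $H_r=Q(u^r)$ and write
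\[
\int\chi_r\,g\,\nabla H=\int\chi_r\,g\,\nabla H_r-\int(H-H_r)\nabla(\chi_rg).
\]
Since $g$ is harmonic in $B(x,r)$ for $x\in A_r$, the interior gradient estimate gives $\|\nabla(\chi_rg)\|_{3,A_r}\lesssim r^{-1}\|g\|_{3,D}$. For both forms of $H$,
\[
|H-H_r|(x)\lesssim\Big(\iint\phi_h(x-y)\phi_r(x-z)|u(y)-u(z)|^3dy\,dz\Big)^{1/3}\Big((|u|^3)^h(x)+(|u|^3)^r(x)\Big)^{1/3}.
\]
Moreover $\int\phi_h(x-y)\phi_r(x-z)\,dx\lesssim r^{-n}\one_{|y-z|<2r}$. Using also \eqref{cet} at scale $r$, we get
\[
\|H-H_r\|_{3/2,A_r}+r\|\nabla H_r\|_{3/2,A_r}\lesssim r^{1/3}\eps_b(16r)\,\|u\|_{3,\Omega_{16r}}\lesssim r^{2/3}\eps_b(16r)\,\mu(h).
\]
So the piece $\chi_r$ contributes at most a constant times $\|g\|_{3,D}\,r^{-1/3}\eps_b(16r)\mu(h)$. It remains to sum over $r$.
\end{proof}

\section{The steps leading to energy conservation}

From now on $u\in L^3(\Omega\times(0,T))$ satisfies \eqref{imperm} and \eqref{euler}, and $h$ is small. All cases of Theorem \ref{main} rest on one identity.

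\begin{proposition}\label{identity}
Let $D$ be a bounded Lipschitz domain, and let $w\in L^3((0,T);C^1(\overline D))$, $R\in L^{3/2}((0,T);C^1(\overline D))$ and $B\in L^{3/2}((0,T);L^2(D))$. Suppose that
\begin{equation}\label{approx}
\frac d{dt}\int_Dw\cdot f=-\int_D\big(\dv(w\otimes w+R)+B\big)\cdot f\quad\hbox{in }\mathcal D'(0,T),\quad\hbox{for all } f\in L^2_\sigma(D).
\end{equation}
Put $v=P_Dw$, $\nabla q=w-v$ and $G=w\otimes w-\frac12|w|^2I$. Then $v\in W^{1,3/2}((0,T);L^2(D))$, and $E=\frac12\|v\|_{L^2(D)}^2$ satisfies
\begin{equation}\label{flux}
E'=\int_DR:\nabla w+\int_D(\dv R+\dv G)\cdot\nabla q-\int_{\del D}R:(\vec n\otimes w)-\int_D|w|^2\dv w-\int_DB\cdot v .
\end{equation}
\end{proposition}

\begin{proof}
As $P_D$ annihilates gradients, \eqref{approx} says that $\del_tv=-P_D(\dv G+\dv R+B)$. Hence
\[
E'=-\int_D(\dv G+\dv R)\cdot(w-\nabla q)-\int_DB\cdot v .
\]
Now use $w\cdot\dv G=|w|^2\dv w$, and integrate $w\cdot\dv R$ by parts.
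\end{proof}

In a Lipschitz domain we apply this on the smaller domain $D_h$.

\begin{proposition}\label{lip}
The function $E_h=\frac12\|P_{D_h}u^h\|^2_{L^2(D_h)}$ belongs to $W^{1,1}(0,T)$, and
\[
\int_0^T|E_h'|\,dt\lesssim\big(\eps(Kh)+h^{2/3}\|u\|_{3,\Omega}\big)\big(\eps(Kh)^2+\eta(h)\mu(h)\big).
\]
\end{proposition}

\begin{proof}
Take $D=D_h$ and $U=u$, with $w,R,V$ as in \eqref{cet}. If $f\in L^2_\sigma(D)$ is extended by zero, then $f^h\in C_c^\infty(\Omega)$ is divergence-free. So \eqref{euler} gives \eqref{approx} with $B=0$. Also $\dv w=0$. Thus $q$ is harmonic in $D$, and the last two terms of \eqref{flux} vanish. We have $|w|\lesssim M$ and, by Fubini's theorem,
\begin{equation}\label{Vbound}
\|V\|_{3,D}\lesssim h^{1/3}\eps(Kh),\qquad\|V\|_{3,D\cap\Omega_{4Lh}}+h^{1/3}\|V\|_{3,\del D}\lesssim h^{1/3}\eps_b(Kh).
\end{equation}
The field $(\Phi_h)_\#u$ lies in $L^2_\sigma(D)$. So $\nabla q=(I-P_D)(w-(\Phi_h)_\#u)$, and Lemma \ref{shift} and \eqref{zbound} give
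\[
\|\nabla q\|_{3,D}\lesssim\|z_h-u\|_{3,\Omega}+h\|u\|_{3,\Omega}\lesssim h^{1/3}\big(\eps(Kh)+h^{2/3}\|u\|_{3,\Omega}\big).
\]
By \eqref{cet}, \eqref{Mbound} and \eqref{Vbound},
\begin{align*}
\|R:\nabla w\|_{1,D}&\lesssim\eps(Kh)^3, & \|\dv R\|_{3/2,D}&\lesssim h^{-1/3}\eps(Kh)^2,\\
\|R:(\vec n\otimes w)\|_{1,\del D}&\lesssim\eps_b(Kh)^2\mu(h), & \|\nabla G\|_{3/2,D\cap\Omega_{4Lh}}&\lesssim h^{-1/3}\eps_b(Kh)\mu(h).
\end{align*}
By Lemma \ref{harm}, applied to the components of $\nabla q$ and of $G$, the norm of $\int_D\dv G\cdot\nabla q$ in $L^1(0,T)$ is $\lesssim h^{-1/3}\eta(h)\mu(h)\|\nabla q\|_{3,D}$. We add these bounds, using $\eps_b(Kh)^2\lesssim\eps(Kh)\eta(h)$.
\end{proof}

In the critical class the factor $\mu(h)$ may be unbounded. When the boundary is smoother we remove it by a reflection, as is done for a flat wall in \cite{RRS}. Up to and including Proposition \ref{smooth}, we assume \eqref{crit} and
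\begin{equation}\label{hyp}
\del\Omega\in C^{1,\gamma},\quad 0<\gamma\le1,\qquad \zeta(h):=\sup_{r\le h}r^{\gamma/3}\mu(r)\longrightarrow0\quad\hbox{as } h\to0 .
\end{equation}
We put $\delta(h)=\eps(Kh)+h^\gamma\mu(h)$, so that $\liminf_{h\to0}\delta(h)=0$ for every choice of $K$. We let $\vec n_x$ be the normal at a boundary point nearest to $x$, chosen measurably. The next lemma replaces the pointwise bound on the normal velocity in \cite[Lemma 1.3]{BT}. Since there is no trace, it uses incompressibility instead.

\begin{lemma}\label{normal}
We have $\|u\cdot\vec n_x\|_{3,\Omega_h}\lesssim h^{1/3}\delta(h)$, and the same bound holds on any boundary layer of width $O(h)$.
\end{lemma}

\begin{proof}
Let $x\in\Omega_h$, let $\xi$ be the chosen nearest boundary point, and let $g(y)=\phi((y-\xi)/h)$. Then $\int_\Omega\nabla g=\int_{\del\Omega}g\,\vec n=c\,(\vec n_x+O(h^\gamma))$, where $c=\int_{\del\Omega}g$ is comparable to $h^{n-1}$. By \eqref{imperm},
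\[
u(x)\cdot\int_\Omega\nabla g=\int_\Omega(u(x)-u(y))\cdot\nabla g(y)\,dy .
\]
Hence $|u(x)\cdot\vec n_x|\lesssim h^{-n}\int_{\Omega\cap B(x,2h)}|u(x)-u(y)|\,dy+h^\gamma|u(x)|$, and we take the $L^3$ norm. For a wider layer, replace $h$ by a multiple of $h$.
\end{proof}

The test fields in \eqref{euler} vanish near $\del\Omega$. That formulation therefore leaves room for a friction force concentrated on the wall (cf.\ \cite{QE}). We show that under our hypotheses there is none. The proof uses a boundary layer corrector in the spirit of Kato \cite{Ka}, chosen with a vanishing moment.

\begin{proposition}\label{tangent}
Let $\psi\in C^{0,\gamma}(\overline\Omega)\cap C^\infty(\Omega)\cap L^2_\sigma(\Omega)$ satisfy $|\nabla\psi|\lesssim d^{\gamma-1}$. Then
\[
\frac d{dt}\int_\Omega u\cdot\psi=\int_\Omega u\otimes u:\nabla\psi\quad\hbox{in }\mathcal D'(0,T).
\]
\end{proposition}

\begin{proof}
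Here constants may depend on $\psi$, $u$ and $T$. We have $r^{\gamma-1}\|u\|_{2,\Omega_r}^2\lesssim r^\gamma\mu(r)^2\lesssim r^{\gamma/3}$. Summing over dyadic $r$ gives
\begin{equation}\label{weight}
d^{\gamma-1}|u|^2\in L^1(\Omega\times(0,T)).
\end{equation}

Let $X_s$ be the flow of the field $e$ of Lemma \ref{shift}. That lemma implies $e\cdot\vec n\le-2$ on $\del\Omega$. So the relation $\tau(X_s(\xi))=s$, for $\xi\in\del\Omega$, defines a $C^{1,\gamma}$ function $\tau$ near $\del\Omega$. It satisfies $e\cdot\nabla\tau=1$, it is comparable to $d$ in $\Omega$, and $\nabla\tau(x)$ differs by $O(d(x)^\gamma)$ from a bounded multiple of $\vec n_x$. For small $s>0$ we have $X_s(\Omega)=\Omega\setminus\{0<\tau\le s\}$.

Let $\psi_s$ equal $(X_s)_\#\psi$ on $X_s(\overline\Omega)$ and zero elsewhere; it is divergence-free in $\bR^n$. Fix $\kappa\in C_c^\infty((1,2))$ with $\int\kappa=1$ and $\int s\kappa(s)\,ds=0$. Put
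\[
\psi_{[h]}=\int\frac1h\kappa\Big(\frac sh\Big)\psi_s\,ds,\qquad\Theta(s)=\int_0^s\kappa,\qquad\theta=\Theta\Big(\frac\tau h\Big),
\]
with $\theta=1$ in the rest of $\Omega$. The field $\psi_s$ jumps across $\{\tau=s\}$. On $X_s(\Omega)$ it is smooth, with $|\nabla\psi_s(x)|\lesssim d(X_{-s}x)^{\gamma-1}$, and near the boundary $d(X_{-s}x)$ is comparable to $\tau(x)-s$. By the coarea formula,
\[
\nabla\psi_{[h]}(x)=\nabla\theta(x)\otimes\psi_{\tau(x)}(x)+\int_{\{s\,:\,x\in X_s(\Omega)\}}\frac1h\kappa\Big(\frac sh\Big)\nabla\psi_s(x)\,ds .
\]
The last integral is $O(\max(h,d)^{\gamma-1})$, and $\psi_{\tau(x)}(x)=\psi(x)+O(h^\gamma)$ on $\supp\nabla\theta$. Thus
\[
\nabla\psi_{[h]}=\nabla\theta\otimes\psi+Z_h,\qquad|Z_h|\lesssim d^{\gamma-1},\qquad Z_h\to\nabla\psi\ \hbox{ pointwise in }\Omega .
\]
The field $\psi_{[h]}$ is Lipschitz, divergence-free and compactly supported in $\Omega$. By mollification it may be used in \eqref{euler}, multiplied by a test function of time. It converges boundedly to $\psi$. By \eqref{weight} and dominated convergence, it is enough to prove that
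\begin{equation}\label{friction}
\int_0^T\Big|\int_\Omega(u\cdot\psi)(u\cdot\nabla\theta)\,dx\Big|\,dt\lesssim\delta(h)^2 .
\end{equation}

Let $z=z_h$ and $g=z\cdot(\psi\circ\Phi_h)$. Both are smooth on $\overline\Omega$. We have $|\psi\circ\Phi_h-\psi|+h|\nabla(\psi\circ\Phi_h)|\lesssim h^\gamma$. By \eqref{zbound} and Lemma \ref{normal}, each of the functions
\begin{equation}\label{list}
u-z,\quad h\nabla z,\quad hz,\quad u\cdot\psi-g,\quad h\nabla g,\quad u\cdot\nabla\tau,\quad z\cdot\nabla\tau
\end{equation}
has norm $\lesssim h^{1/3}\delta(h)$ in $L^3(\{0<\tau<2h\}\times(0,T))$.

Let $a=h\int_0^{\tau/h}(1-\Theta(s))\,ds$. Since $\int_0^\infty(1-\Theta)\,ds=\int s\kappa\,ds=0$, the function $a$ vanishes both on $\del\Omega$ and for $\tau\ge2h$; we extend it by zero to the rest of $\Omega$. Also $|a|\lesssim h$, $\nabla a=(1-\theta)\nabla\tau$ and $e\cdot\nabla a=1-\theta$. By \eqref{imperm}, applied to $(1-\theta)g$, we have $\int g\,u\cdot\nabla\theta=\int(1-\theta)\,u\cdot\nabla g$. Hence
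\[
\int_\Omega(u\cdot\psi)(u\cdot\nabla\theta)=\int_\Omega(u\cdot\psi-g)(u\cdot\nabla\theta)+\int_\Omega(1-\theta)(u-z)\cdot\nabla g+\int_\Omega(e\cdot\nabla a)(z\cdot\nabla g).
\]
The matrix $e_iz_j-z_ie_j$ is antisymmetric, so an integration by parts gives
\[
\int_\Omega(e\cdot\nabla a)(z\cdot\nabla g)=\int_\Omega(z\cdot\nabla a)(e\cdot\nabla g)-\int_\Omega a\,\del_i(e_iz_j-z_ie_j)\,\del_jg .
\]
Each of the four resulting integrands is supported in $\{0<\tau<2h\}$, a set of measure $O(h)$. Each is bounded by $C/h$ times a sum of products of two functions from \eqref{list}. H\"older's inequality gives \eqref{friction}.
\end{proof}

We now construct the reflection. For $\xi\in\del\Omega$ let $\Lambda_\xi=I-2\,\vec n(\xi)\otimes\vec n(\xi)$. For $\xi,\xi'\in\del\Omega$,
\[
|\Lambda_\xi-\Lambda_{\xi'}|\lesssim|\xi-\xi'|^\gamma,\qquad|\xi'-\xi-\Lambda_\xi(\xi'-\xi)|\lesssim|\xi-\xi'|^{1+\gamma}.
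\]
Under these compatibility conditions, Whitney's extension theorem \cite[Chapter VI, \S2.3]{St} provides a map $\sigma\in C^{1,\gamma}(\bR^n;\bR^n)$, smooth outside $\del\Omega$, such that
\[
\sigma(\xi)=\xi\ \hbox{ and }\ \sigma'(\xi)=\Lambda_\xi\ \hbox{ for }\xi\in\del\Omega,\qquad|\nabla^2\sigma|\lesssim d^{\gamma-1}\ \hbox{ near }\del\Omega.
\]
In particular, for $\xi\in\del\Omega$ and $|x-\xi|\lesssim h$,
\begin{equation}\label{almost}
\sigma(x)-\xi=\Lambda_\xi(x-\xi)+O(h^{1+\gamma}),\qquad\sigma'(x)=\Lambda_\xi+O(h^\gamma).
\end{equation}
By the inverse function theorem and compactness, $\sigma$ is a diffeomorphism between two neighbourhoods of $\del\Omega$. It exchanges the two sides of $\del\Omega$, and $d\circ\sigma$ is comparable to $d$. Let $\Sigma_r=\{x\notin\overline\Omega:d(x)<r\}$, and let $\Sigma=\Sigma_{r_0}$ for a small fixed $r_0$. We extend $u$ to $\Omega^+=\overline\Omega\cup\Sigma$ in two ways, setting $U=\tilde U=u$ in $\Omega$ and
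\begin{equation}\label{ext}
U=(\sigma')^T\,u\circ\sigma,\qquad\tilde U=(\sigma^{-1})_\#u=|\det\sigma'|\,(\sigma')^{-1}u\circ\sigma\qquad\hbox{in }\Sigma .
\end{equation}
By \eqref{almost}, $|U-\tilde U|\lesssim d^\gamma|U|$. Moreover $\dv\tilde U=0$ in $\Omega^+$: for $g\in C_c^1(\Omega^+)$, apply \eqref{imperm} to $g$, and to the function equal to $g\circ\sigma^{-1}$ on $\sigma(\Sigma)$ and to zero in the rest of $\Omega$.

\begin{proposition}\label{reflected}
There are fields $S$ and $b$, vanishing outside $\Sigma$, with $|S|\lesssim d^\gamma|U|^2$ and $|b|\lesssim d^{\gamma-1}|U|^2$, such that for every divergence-free $f\in C_c^\infty(\Omega^+)$
\[
\frac d{dt}\int_{\Omega^+}U\cdot f=\int_{\Omega^+}\big((U\otimes U+S):\nabla f+b\cdot f\big)\quad\hbox{in }\mathcal D'(0,T).
\]
\end{proposition}

\begin{proof}
Fold $f$ into $\Omega$ by setting
\[
\mathcal Ff=f|_\Omega+\sigma_\#(f|_\Sigma),
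\]
where the second term is zero outside $\sigma(\Sigma)$. If $g\in C^1(\overline\Omega)$ is extended to $\Sigma$ by $g\circ\sigma$, the extension is locally Lipschitz, and $\int_\Omega\mathcal Ff\cdot\nabla g=\int_{\Omega^+}f\cdot\nabla g=0$. So $\mathcal Ff\in L^2_\sigma(\Omega)$. By the properties of $\sigma$, Proposition \ref{tangent} applies to $\psi=\mathcal Ff$. With $A=\sigma'/|\det\sigma'|$, a change of variables gives
\[
\int_\Omega u\cdot\mathcal Ff=\int_{\Omega^+}U\cdot f,\qquad\int_{\sigma(\Sigma)}u\otimes u:\nabla(\sigma_\#f)=\int_\Sigma(u\circ\sigma)\cdot(\tilde U\cdot\nabla)(Af).
\]
The claim follows with $S=\tilde U\otimes U/|\det\sigma'|-U\otimes U$ and $b=((\tilde U\cdot\nabla)A)^T\,u\circ\sigma$ in $\Sigma$.
\end{proof}

\begin{proposition}\label{smooth}
The function $\tilde E_h=\frac12\|P_\Omega U^h\|_{L^2(\Omega)}^2$ belongs to $W^{1,1}(0,T)$, and
\[
\int_0^T|\tilde E_h'|\,dt\lesssim\eps(Kh)^3+\zeta(h)^3 .
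\]
\end{proposition}

\begin{proof}
Take $D=\Omega$, and let $w,R,V$ be formed from $U$ as in \eqref{cet}. Then $|w|+V\lesssim M$. We write $\mu,\delta,\zeta$ for the values at $h$. Proposition \ref{reflected}, applied to $(f\one_\Omega)^h$ with $f\in L^2_\sigma(\Omega)$, gives \eqref{approx} with $B=\dv S^h-b^h$. In $\Omega\setminus\Omega_h$ we have $B=0$ and $w=u^h$.

\emph{Step 1: the force $B$.} First, $\|\dv S^h\|_{3/2,\Omega}\lesssim h^{\gamma-1}\|U\|^2_{3,\Sigma_h}\lesssim h^{\gamma-1/3}\mu^2$. Next, for $r=2^{-k}h$, $k\geq0$, let $b_r$ be the restriction of $b$ to $\Sigma_r\setminus\Sigma_{r/2}$. Then $\|b_r\|_{3/2,\Sigma}\lesssim r^{\gamma-1/3}\mu(r)^2$. Since $(\one_{\Sigma_r})^h\lesssim r/h$, H\"older's inequality gives
\[
\|(b_r)^h\|_{3/2,\Omega}\lesssim(r/h)^{1/3}\|b_r\|_{3/2,\Sigma}\lesssim h^{-1/3}r^{\gamma/3}\zeta^2 .
\]
Summing over $r$, we obtain
\begin{equation}\label{Bbound}
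\|B\|_{3/2,\Omega}\lesssim h^{(\gamma-1)/3}\zeta^2 .
\end{equation}
The same sum shows that $b\in L^{3/2}((0,T);L^1(\Sigma))$, so $B\in L^{3/2}((0,T);L^\infty(\Omega))$. Thus Proposition \ref{identity} applies.

\emph{Step 2: the increments of $U$.} Let $\hat U$ equal $u$ in $\Omega$ and $u\circ\sigma$ in $\Sigma$. For $x\in\Sigma_h$ and $y=\sigma(x)$, \eqref{almost} gives $|U(x)-\hat U(x)|\lesssim|u(y)\cdot\vec n_y|+h^\gamma|u(y)|$. By Lemma \ref{normal}, $\|U-\hat U\|_{3,\Sigma_h}\lesssim h^{1/3}\delta$. After a change of variables, the increments of $\hat U$ in $\Omega\cup\Sigma_h$ over distances below $2h$ become increments of $u$ in $\Omega$ over distances below $Kh$. Therefore
\begin{equation}\label{Vrefl}
\|V\|_{3,\Omega}\lesssim h^{1/3}\delta .
\end{equation}

\emph{Step 3: approximate symmetry.} Since $\dv w=\dv(U-\tilde U)^h$, we have
\begin{equation}\label{divw}
|\dv w|\lesssim h^{\gamma-1}M\,\one_{\Omega_h}\quad\hbox{in }\Omega .
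\end{equation}
Let $W=(u\one_\Omega)^h$, a divergence-free field in $C_c^\infty(\Omega^+)$. Let $x,y\in\overline\Omega$ lie within $O(h)$ of $\xi\in\del\Omega$, and write $\Lambda=\Lambda_\xi$, $x^*=\sigma^{-1}(x)$ and $y^*=\sigma^{-1}(y)$. By \eqref{almost}, $x-y^*=\Lambda(x^*-y)+O(h^{1+\gamma})$. As $\phi$ is radial,
\[
\phi_h(x-y^*)=\phi_h(x^*-y)+O(h^{\gamma-n}).
\]
Changing variables from $y^*$ to $y$, we find
\begin{equation}\label{sym}
\begin{aligned}
(U\one_\Sigma)^h(x)&=\Lambda W(x^*)+O(h^\gamma M(x)),\\
(U\otimes U\,\one_\Sigma)^h(x)&=\Lambda\,(u\otimes u\,\one_\Omega)^h(x^*)\,\Lambda+O(h^\gamma M(x)^2).
\end{aligned}
\end{equation}
Also $(\sigma_\#W)(x)=\Lambda W(x^*)+O(h^\gamma M(x))$. Hence $|w-\mathcal FW|\lesssim h^\gamma M\one_{\Omega_{Kh}}$ in $\Omega$. Since $\mathcal FW\in L^2_\sigma(\Omega)$, \eqref{helm} and \eqref{Mbound} yield
\begin{equation}\label{qbound}
\|\nabla q\|_{3,\Omega}=\|(I-P_\Omega)(w-\mathcal FW)\|_{3,\Omega}\lesssim h^{1/3+\gamma}\mu .
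\end{equation}
Now take $x=x^*=\xi$ in \eqref{sym}, and put $Y=(u\otimes u\,\one_\Omega)^h(\xi)$. Using $\Lambda\vec n=-\vec n$, we get at the point $\xi$
\[
w=(I+\Lambda)W+O(h^\gamma M),\qquad(U\otimes U)^h\,\vec n=(I-\Lambda)Y\vec n+O(h^\gamma M^2).
\]
The first leading term is tangential and the second is normal. So $w\cdot\vec n=O(h^\gamma M)$ and $w\cdot(U\otimes U)^h\vec n=O(h^\gamma M^3)$, whence
\begin{equation}\label{bdry}
|R:(\vec n\otimes w)|\lesssim h^\gamma M^3\quad\hbox{on }\del\Omega .
\end{equation}

\emph{Step 4: the terms of \eqref{flux} in $L^1(0,T)$.} By \eqref{cet}, \eqref{Vrefl} and \eqref{qbound}, the terms $R:\nabla w$ and $\dv R\cdot\nabla q$ contribute $\lesssim\delta^3+\delta^2h^\gamma\mu\lesssim\delta^3$. The function $q$ is harmonic where $d>h$, and $\|\nabla G\|_{3/2,\Omega_{4Lh}}\lesssim h^{-1/3}\mu^2$. So, by Lemma \ref{harm}, \eqref{qbound} and $\eta\lesssim\mu$, the term $\dv G\cdot\nabla q$ contributes $\lesssim h^\gamma\mu^3$. By \eqref{bdry}, \eqref{divw} and \eqref{Mbound}, the same bound holds for the boundary term and for $|w|^2\dv w$. Finally,
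\[
\|v\|_{3,\Omega_h}\le\|w\|_{3,\Omega_h}+\|\nabla q\|_{3,\Omega}\lesssim h^{1/3}\mu ,
\]
so by \eqref{Bbound} the term $B\cdot v$ contributes $\lesssim h^{\gamma/3}\mu\,\zeta^2$. Since $h^{\gamma/3}\mu\le\zeta$ and $\delta\le\eps(Kh)+\zeta$, the proposition follows.
\end{proof}

We can now put the steps together.

\begin{proof}[Proof of Theorem \ref{main}]
We first find a sequence $h\to0$ along which $\|\tilde E_h'\|_{L^1}\to0$ in cases (a) and (b), and $\|E_h'\|_{L^1}\to0$ in cases (c) and (d).

In case (a) put $\gamma=1$. In both (a) and (b), the function $\rho\mapsto\rho^{\gamma-1}\|u\|^3_{3,\Omega_\rho}$ is bounded and tends to zero with $\rho$. Hence
\[
r^\gamma\mu(r)^3=\sup_{\rho\ge r}\,(r/\rho)^\gamma\rho^{\gamma-1}\|u\|^3_{3,\Omega_\rho}\longrightarrow0\quad\hbox{as } r\to0 .
\]
So \eqref{hyp} holds, and Proposition \ref{smooth} and \eqref{crit} give the sequence. If $\eps$ is bounded, Lemma \ref{hardy} gives $\|u\|^3_{3,\Omega_h}=O(h|\log h|^3)$, which proves the parenthetical claim in (b).

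In case (c), $\mu$ and $\eta$ are bounded, and Proposition \ref{lip} and \eqref{crit} give the sequence.

In case (d) we let constants depend on $u$, and put
\[
s_N=1+\sum_{j=1}^N\eps(2^{-j})^3,\qquad a_j=\eps(K2^{-j})+\eta(2^{-j})+2^{-2j/3},\qquad\mu_j=\mu(2^{-j}).
\]
We have $\eps_b\le\eps$, and $\sum_{j\le0}\eps(2^{-j})^3<\infty$ because $\eps(r)^3\lesssim1/r$. So \eqref{mono} and Young's convolution inequality give $\sum_{j=1}^Na_j^3\lesssim s_N$. Lemma \ref{hardy} and Hardy's inequality for sequences give $\sum_{j=1}^N(\mu_j/j)^3\lesssim s_N$. By Proposition \ref{lip} and H\"older's inequality, for a fixed large $j_0$,
\[
\sum_{j=j_0}^N\frac1j\,\|E'_{2^{-j}}\|_{L^1}\lesssim\sum_{j=1}^N\Big(a_j^3+a_j^2\,\frac{\mu_j}j\Big)\lesssim s_N .
\]
As $\liminf s_N/\log N=0$, this forces $\liminf_j\|E'_{2^{-j}}\|_{L^1}=0$.

It remains to pass to the limit. The relevant approximate energy has the form $\frac12\|J_hu(t)\|_{L^2}^2$, where $J_h$ is a compact linear operator defined on $L^2_\sigma(\Omega)$. For every $f\in L^2_\sigma(\Omega)$ we have $\|J_hf\|_{L^2}\to\|f\|_{L^2}$. For $\tilde E_h$, this is because the mollified extension of $f$ converges to $f$ in $L^2(\Omega)$. For $E_h$, it is because $(\Phi_h)_\#f\in L^2_\sigma(D_h)$, while both $(\Phi_h)_\#f$ and $f^h$ converge to $f$ in $L^2(\bR^n)$ when $f$ is extended by zero.

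Letting $h\to0$ along the sequence, we see that $\|u(t)\|_{L^2}$ is almost everywhere constant. In particular $u\in L^\infty((0,T);L^2_\sigma(\Omega))$. By \eqref{euler} and density, $u$ has a weakly continuous representative $[0,T]\to L^2_\sigma(\Omega)$. For this representative, $t\mapsto\frac12\|J_hu(t)\|^2_{L^2}$ is continuous, so its oscillation over all of $[0,T]$ tends to zero along the sequence. This proves \eqref{conserv}. Weak continuity and constancy of the norm imply strong continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), $\eps(h)\to0$ by dominated convergence in time, so (a) or (b) applies. In case (ii), condition (d) holds because
\[
\sum_{j\ge1}\eps(2^{-j})^3\lesssim\int_0^T\!\!\iint_{\Omega\times\Omega}\frac{|u(x,t)-u(y,t)|^3}{|x-y|^{n+1}}\,dx\,dy\,dt<\infty .\qedhere
\]
\end{proof}

\section{Energy conservation under local hypotheses}

To prove Theorem \ref{local}, we add to $E_h$ the energy carried in the interior by the scales between $\ell$ and $h$. We do this through the vorticity, so that only a locally defined part of the pressure appears. The idea of treating the harmonic part of the pressure separately is familiar from Wolf's work on the Navier--Stokes equations \cite{Wo}.

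We keep the notation $D=D_h$, $w=u^h=v+\nabla q$ from the proof of Proposition \ref{lip}. We put $F=\dv(u\otimes u)$, so that $\del_tv=-P_DF^h$. First we need a bound on $\nabla q$ that does not use interior regularity.

\begin{lemma}\label{crude}
We have $\|\nabla q\|_{3,D}\lesssim h^{1/3}\mu(h)$.
\end{lemma}

\begin{proof}
Let $L_1=L(1+\|e\|_{L^\infty})$. If $K$ is large, there is $\chi\in C^\infty(\bR^n;[0,1])$ with $\chi=1$ where $d\le L_1h$, $\chi=0$ where $d\ge Kh$, and $Lh\|e\|_{L^\infty}|\nabla\chi|\le\frac14$. For small $h$, the map $\Xi(x)=x+Lh\chi(x)e(x)$ satisfies $|\Xi'-I|\le\frac12$, so it is a diffeomorphism of $\bR^n$.

The field $W=(u\one_\Omega)^h$ is divergence-free in $\bR^n$, and $\Xi$ maps its support into $\{x\in\Omega:d>Lh\}\subset D$. Indeed, let $x\in\supp W$. If $d(x)\le L_1h$, then $\Xi(x)=\Phi_{Lh}(x)$ lies within $2h$ of $\overline{D_{Lh}}$, where $d>2Lh$. Otherwise $x\in\Omega$, and $\Xi$ moves $x$ by at most $(L_1-L)h$.

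Thus $\Xi_\#W\in L^2_\sigma(D)$. This field equals $w$ where $d>Kh$, so Lemma \ref{shift} gives $\|\nabla q\|_{3,D}\lesssim\|w-\Xi_\#W\|_{3,D}\lesssim h^{1/3}\mu(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{wall}, $\mu$ is bounded and $\eta(h)\to0$. Choose $\theta\in C_c^\infty(\{x\in\Omega:d>Lh\})$ with $0\le\theta\le1$, $\theta=1$ where $d\ge3Lh$, and $|\nabla\theta|\lesssim1/h$. For $0<\ell<h$, let $\Gamma$ be the Newtonian potential with $-\Delta\Gamma=\phi_\ell-\phi_h$. The right side is radial with zero integral. So $\Gamma\in C_c^\infty(B(0,h))$ and $|\nabla\Gamma(x)|\lesssim|x|^{1-n}$, whence $\|\nabla\Gamma\|_{L^1}\lesssim h$. In $D$ define
\[
\check u=u^\ell-w,\qquad a_{ij}=\Gamma\star(\del_iu_j-\del_ju_i),\qquad c_j=-a_{ij}\del_i\theta .
\]
Then $\check u_j=-\del_ia_{ij}$. The field $y=\theta\check u+c$ has components $-\del_i(\theta a_{ij})$, so it is divergence-free and compactly supported in $D$. Each value $a_{ij}(x)$ is the pairing of $u$ with a divergence-free test field. So \eqref{euler} gives
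\[
\del_ta_{ij}=-\Gamma\star(\del_iF_j-\del_jF_i),\qquad\del_t\check u=F^h-F^\ell-\nabla\pi,\quad\hbox{where }\pi=\Gamma\star\dv F .
\]
Since $y$ is orthogonal to $\nabla q$, we have
\begin{align*}
\mathcal E_{h,\ell}&:=\frac12\int_D|v|^2+\int_Dv\cdot y+\frac12\int_D\theta|\check u|^2\\
&\phantom{:}=\frac12\int_D\theta|u^\ell|^2+\frac12\int_D(1-\theta)|w|^2+\int_Dw\cdot c-\frac12\int_D|\nabla q|^2 .
\end{align*}
We differentiate the first expression. Using $\int v\cdot\del_ty=\int w\cdot\del_ty$ and $w+\check u=u^\ell$, we get
\begin{equation}\label{twoscale}
\begin{aligned}
\mathcal E_{h,\ell}'={}&-\int_DF^h\cdot(w-\nabla q+\theta\check u+c)+\int_Dw\cdot\del_tc+\int_D\theta u^\ell\cdot(F^h-F^\ell-\nabla\pi)\\
={}&\int_DF^h\cdot\nabla q-\int_DF^h\cdot\big((1-\theta)w+c\big)+\int_D\big(w\cdot\del_tc+\pi\,u^\ell\cdot\nabla\theta\big)-\int_D\theta\,u^\ell\cdot F^\ell .
\end{aligned}
\end{equation}

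Let $A=D\cap\Omega_{4Lh}$. We claim that, uniformly in $\ell$,
\begin{equation}\label{layer}
\begin{gathered}
\|w\|_{3,A}+\|u^\ell\|_{3,A}+\|c\|_{3,A}\lesssim h^{1/3}\mu(h),\\
\|\nabla(u\otimes u)^h\|_{3/2,A}+\|\del_tc\|_{3/2,A}+\|\pi\nabla\theta\|_{3/2,A}\lesssim h^{-1/3}\eps_b(Kh)\mu(h).
\end{gathered}
\end{equation}
The first line follows from Young's inequality. For the second, note that the kernels $h\nabla\phi_h$ and $\nabla^2\Gamma$ have zero mean and are supported in $B(0,h)$. Convolution with either is uniformly bounded on $L^{3/2}(\bR^n)$; for $\nabla^2\Gamma$ this follows from the Calder\'on--Zygmund inequality and $\|\Delta\Gamma\|_{L^1}\le2$. Let $x\in A$, and let $\bar u$ be the mean of $u$ on $B(x,2h)\subset\Omega$. Then the convolution of $u\otimes u$ with either kernel is bounded in $L^{3/2}(B(x,h))$ by a constant times
\[
\|u\otimes u-\bar u\otimes\bar u\|_{L^{3/2}(B(x,2h))}\lesssim\|u-\bar u\|_{L^3(B(x,2h))}\|u\|_{L^3(B(x,2h))} .
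\]
Summing over a cover of $A$ with bounded overlap, and integrating in time, proves the claim.

By \eqref{layer} and Lemmas \ref{harm} and \ref{crude}, the first three integrals in the last line of \eqref{twoscale} have norm $\lesssim\eta(h)\mu(h)^2$ in $L^1(0,T)$. With $R_\ell=(u\otimes u)^\ell-u^\ell\otimes u^\ell$, the remaining term is
\[
-\int\theta\,u^\ell\cdot F^\ell=\int\theta\,R_\ell:\nabla u^\ell+\int R_\ell:(\nabla\theta\otimes u^\ell)+\frac12\int|u^\ell|^2u^\ell\cdot\nabla\theta .
\]
For fixed $h$, by \eqref{nodiss}, this converges in $\mathcal D'(0,T)$ along a sequence $\ell\to0$ to
\[
\frac12\int_\Omega|u|^2u\cdot\nabla\theta=\frac12\int_\Omega(|u|^2-|z_h|^2)\,u\cdot\nabla\theta+\frac12\int_\Omega(1-\theta)\,u\cdot\nabla|z_h|^2 .
\]
Here we applied \eqref{imperm} to $(1-\theta)|z_h|^2$. By the boundary layer form of \eqref{zbound}, this limit also has norm $\lesssim\eta(h)\mu(h)^2$ in $L^1(0,T)$.

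Finally, the second expression for $\mathcal E_{h,\ell}$, together with \eqref{layer} and Lemma \ref{crude}, shows that $\mathcal E_{h,\ell}\to\frac12\|u\|^2_{L^2(\Omega)}$ in $L^1(0,T)$ as $h\to0$, uniformly in $\ell<h$. We pair \eqref{twoscale} with a test function of time, let $\ell\to0$ along the sequence, and then let $h\to0$. This gives $\frac d{dt}\|u\|^2_{L^2(\Omega)}=0$ in $\mathcal D'(0,T)$.
\end{proof}

\section{Remarks}

\begin{remark}\label{example}
The regularity in Corollary \ref{cor} does not control the flux of kinetic energy at the wall in absolute value. In the unit disc, with polar angle $\vartheta$ and angular unit vector $e_\vartheta$, consider the field
\[
u=\chi_0(d)\,|\log d|^{1/2}e_\vartheta+\nabla^\perp\sum_{j\ge3}j^{-1/2}2^{-j}\chi_1(2^jd)\sin(2^j\vartheta).
\]
Here $\chi_0$ is smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$, and $0\ne\chi_1\in C_c^\infty((1,2))$. This field satisfies \eqref{imperm} and $|\nabla u|\lesssim d^{-1}|\log d|^{-1/2}$. It follows that $\eps(h)\lesssim|\log h|^{-1/2}$ and $u\in W^{1/3,3}(\Omega)$. Yet for $h=2^{-j}$ the quantity $h^{-1}\int_{h<d<2h}|u|^2|u\cdot\vec n_x|\,dx$ is comparable to $j^{1/2}$. We do not claim that this field solves the Euler equations. It shows why the proofs use cancellations in the flux.
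\end{remark}

\begin{remark}
Let $u\in L^\infty(\Omega\times(0,T))\cap L^1((0,T);BV(\Omega))$ be a weak solution in a Lipschitz domain, with a locally integrable pressure. De Rosa and Inversi \cite{DI} prove the local energy equality, which gives \eqref{nodiss}. Their theorem on the total energy assumes in addition that $p\in L^1_tL^\infty_x$ near the wall. For this class Theorem \ref{local} removes that assumption, because the Poincar\'e inequality gives
\[
\eps_b(h)^3\lesssim\|u\|_{L^\infty}^2\int_0^T|\nabla u(t)|(\Omega_{Kh})\,dt\longrightarrow0 .
\]
On the other hand, the criteria of \cite{DN,BTW,DI} require only the normal velocity, or the normal flux, to be small at the wall, at the price of a hypothesis on the pressure. They are not contained in Theorem \ref{local}.
\end{remark}

\begin{remark}\label{open}
In a Lipschitz domain, the condition $\eps(h)\to0$ is sufficient if $u\in L^3((0,T);L^\infty(\Omega_r))$ for some $r>0$, by (c). It is also sufficient if it holds at the rate $\eps(h)=o(|\log h|^{-1/3})$, by (d). We have neither proved nor disproved that it is sufficient by itself. The obstacle in our proof is the factor $\mu(h)$ in Proposition \ref{lip}. It comes, in particular, from the work of the stress $R$ on a slip velocity that may be unbounded. In a $C^{1,\gamma}$ domain this work cancels to leading order by \eqref{bdry}, and that cancellation uses the flatness of the wall at small scales.
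\end{remark}

\end{document}
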